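\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cov}{\operatorname{covol}}
\newcommand{\Th}{\Theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
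\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sub}{\subset}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Holomorphic bundles on noncommutative four-tori]
{Abelian categories of holomorphic bundles on noncommutative four-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that holomorphic bundles on a noncommutative complex torus of
dimension two form an abelian category, provided that the noncommutativity
parameter avoids an explicit countable set of hypersurfaces. This category is
the heart of a bounded $t$-structure on the twisted derived category of the dual
complex torus. This extends the theorem of Polishchuk and Schwarz on
noncommutative elliptic curves. The complex structure is arbitrary, and no
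condition on rational approximations is imposed.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

This paper is about holomorphic maps between bundles on noncommutative
four-tori. Let $\Ga$ be a lattice in $V=\C^2$ and let $\Th$ be a real
alternating form on $V$. The algebra $A_\Th$ is formed by the series
$\sum_{\ga\in\Ga}a_\ga U_\ga$ with rapidly decreasing coefficients, where
$$U_\ga U_{\ga'}=\exp(\pi i\Th(\ga,\ga'))U_{\ga+\ga'}.$$
Its complex structure is the pair of derivations
$$\de_j(U_\ga)=\ga_jU_\ga,\qquad \ga=(\ga_1,\ga_2)\in\C^2.$$
A {\it holomorphic bundle} is a finitely generated projective right
$A_\Th$-module with two commuting operators $\nabla_j$ such that
$\nabla_j(ma)=\nabla_j(m)a+m\de_j(a)$. These form a category $\CC_\Th$, whose
morphisms are the module maps commuting with the $\nabla_j$.

In matrix terms a morphism is a solution of the system
\begin{equation}\label{maineq}
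\de_j(f)=fa_j-b_jf,\qquad j=1,2.
\end{equation}
In complex dimension one the equation $\de(x)=xa$ was investigated by
Polishchuk \cite{P2}. His results on its invertible solutions rest on the basic
theorem of the subject \cite{PS,P1}: on an irrational two-torus, holomorphic
bundles form an abelian category, which is the heart of a $t$-structure on the
derived category of an elliptic curve. So on such a torus a holomorphic map
never drops rank, in sharp contrast with a classical theta function.

In higher dimensions one has Kajiura's categories of line bundles \cite{Ka},
the Riemann--Roch theorem of Mathai and Rosenberg \cite{MR}, and Block's
equivalence \cite{B2,BD} between complexes on $A_\Th$ and twisted complexes
on $X=V/\Ga$. These results do not determine whether kernels and cokernels of
holomorphic maps are bundles. Abelianness of $\CC_\Th$ is asserted in
\cite[Theorem 4.21]{Gu}, but it is false without an arithmetic hypothesis, even
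when $A_\Th$ is simple (see Proposition \ref{exprop}).

Our main result, Theorem \ref{mainthm}, says that $\CC_\Th$ is abelian, and is
the heart of a bounded $t$-structure on the twisted derived category of $X$,
unless $\Th$ satisfies one of countably many explicit equations of degree at
most two. For instance, let $(\theta_{kl})$ be the matrix of $\Th$ in a basis of
$\Ga$. The theorem applies, whatever the complex structure, when the eight numbers
$$1,\qquad \theta_{kl}\ \ (k<l),\qquad
\theta_{12}\theta_{34}-\theta_{13}\theta_{24}+\theta_{14}\theta_{23}$$
are linearly independent over $\Q$. When $X$ is an abelian surface and
$\Th\in\NS(X)_\R$, we deduce a purely algebro-geometric description of all
holomorphic bundles (Corollary \ref{algcor}).

The proof has an analytic and a homological half. If $\Th$ is badly
approximable, then $A_\Th$ obeys the Sobolev inequalities of a manifold of real
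dimension two rather than four. The degree of a holomorphic projection then
controls its regularity, and the theorem follows for such $\Th$. These forms
are dense in every family along which the derived category is constant. We
reach the remaining forms as limits, using a lemma of Mukai to show that the
truncations of each object stabilize. Both halves use complex dimension two,
and we prove nothing in dimension three or more.

Section \ref{cat-sec} contains the statement of the theorem and compares the
categories attached to different $\Th$. Section \ref{bdd-sec} treats badly
approximable forms. In section \ref{lim-sec} we pass to the limit and derive
some consequences.

\section{Holomorphic complexes}\label{cat-sec}

\subsection{Notation}

We identify $H^*(X,\R)$ with constant forms and write elements of
$H^{ev}(X,\Z)$ as triples $w=(r,c,s)$, with $r,s\in\Z$ and $c\in H^2(X,\Z)$. Put
$$\rk_\Th(w)=\int_X w\,e^{-\Th}=s-\int_Xc\wedge\Th+\frac r2\int_X\Th\wedge\Th,$$
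$$\NN=\{(r,c,s):\ c-r\Th\text{ has type }(1,1)\}.$$
We call $\Th$ {\it resonant} if there is a nonzero $w\in\NN$ such that
\begin{equation}\label{reseq}
\rk_\Th(w)=0,\qquad \int_X c\wedge c\ge 2rs.
\end{equation}
We call $\Th$ {\it generic} if $\rk_\Th$ is injective on $\NN$. Generic forms are
not resonant, and the linear independence condition of the introduction
implies genericity.

The affine space $\LL=\Th+H^{1,1}(X,\R)$ is the {\it leaf} of $\Th$. The lattice
$\NN$ depends only on the leaf. For $0\ne w\in\NN$ the function
$\Th'\mapsto\rk_{\Th'}(w)$ is a nonzero polynomial of degree $\le2$ on $\LL$,
because the intersection form on $H^{1,1}$ is nondegenerate. We write
$\Th'<\Th$ if $\Th-\Th'$ is a positive $(1,1)$-form.

Let $A=A_\Th$. It has the involution $U_\ga^*=U_{-\ga}$ and the trace
$\tr(\sum a_\ga U_\ga)=a_0$, which we extend to matrices. The algebras
$\Mat_n(A)$ are closed under holomorphic functional calculus in their
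$C^*$-completions $\Mat_n(\ov A)$. A projection $P\in\Mat_n(A)$ has rank
$\tr(P)$ and Chern numbers
$$\deg(P)=\sum_j\tr\big(P[(\de_jP)^*,\de_jP]\big),\qquad
o(P)=\tr\big(P[\de_1P,\de_2P]\big),$$
which depend only on its class in $K_0(A)=K_0(\ov A)$ (see \cite{C}).
By Elliott's computation of the Chern character \cite{E} and Poincar\'e
duality, there is an isomorphism $K_0(A)\simeq H^{ev}(X,\Z)$ under which $\tr$
becomes $\rk_\Th$ and $o$ becomes a nonzero multiple of
$\int_X(c-r\Th)\wedge dx_1\wedge dx_2$. Here $x_1,x_2$ are the complex
coordinates on $V$. Thus, for generic $\Th$ and $w\in K_0(A)$,
\begin{equation}\label{geneq}
\tr(w)=o(w)=0\ \Longrightarrow\ w=0.
\end{equation}

\subsection{Statement of the theorem}

Let $\Lambda$ be the exterior algebra on two generators $e_1,e_2$. Then
$A\otimes\Lambda$ is a dg-algebra with differential $\sum e_j\de_j$.
A {\it holomorphic complex} (a cohesive module in the terminology of \cite{B1})
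is a finitely generated projective graded $A$-module $M$ with an operator $\bE$
of degree one on $M\otimes\Lambda$ satisfying the Leibniz rule and $\bE^2=0$.
We write
$$\bE=d+\nabla+h,$$
where the terms raise the $\Lambda$-degree by $0$, $1$ and $2$. Then $(M,d)$ is
a complex of $A$-modules, and $d$ intertwines the connections induced by
$\nabla$ on the modules $M^i$. These connections need not be integrable.
The complexes $\Hom_A(M,M')\otimes\Lambda$ define a dg-category. Its homotopy
category $\DD_\Th$ is triangulated.

Let $\DD^{\le b}_\Th$ (resp., $\DD_\Th^{\ge a}$) consist of those $M$ for which
$(M,d)$ is homotopy equivalent to a complex of arbitrary $A$-modules vanishing
in degrees $>b$ (resp., $<a$). We say that $M$ is {\it split} if $d(M)$ is a
direct summand of $M$, or equivalently, if all the $H^i(M,d)$ are projective.

\begin{thm}\label{mainthm}
Assume that $\Th$ is not resonant.

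\noindent
(i) The image of every morphism in $\CC_\Th$ is a direct summand of the target
module. Hence its kernel and cokernel are holomorphic bundles, and $\CC_\Th$ is
an abelian category.

\noindent
(ii) Every holomorphic complex is split, and
$(\DD_\Th^{\le0},\DD_\Th^{\ge0})$ is a bounded $t$-structure on $\DD_\Th$ with
heart $\CC_\Th$.
\end{thm}

Part (i) is the case of two-term complexes in (ii). The proof will be completed
in section \ref{proof-sec}. We begin with its formal part.

\begin{lem}\label{formlem}
Let $\Th$ be arbitrary.

\noindent
(i) An object of $\DD_\Th^{\ge a}\cap\DD_\Th^{\le b}$ is isomorphic to one
with $M^i=0$ for $i\notin[a,b]$. One has
$\Hom(\DD_\Th^{\le0},\DD_\Th^{\ge1})=0$ and
$\DD_\Th^{\le0}\cap\DD_\Th^{\ge0}\simeq\CC_\Th$.

\noindent
(ii) The pair $(\DD_\Th^{\le0},\DD_\Th^{\ge0})$ is a $t$-structure, necessarily
bounded, iff every object is split.
\end{lem}

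\begin{proof}
If $(M,d)$ is the direct sum of a complex $M'$ and a contractible complex, then
the homological perturbation lemma makes $M'$ into a holomorphic complex
isomorphic to $M$ in $\DD_\Th$ (cf.\ \cite{B1}). The perturbation series is
finite, since $\nabla+h$ raises the $\Lambda$-degree.

(i) If the top degree $m$ of $M$ exceeds $b$, the homotopy provides a right
inverse to $d:M^{m-1}\to M^m$. So $M^m$ can be removed as part of a contractible
summand. In the same way we remove the bottom term if its degree is less than
$a$. Iterating proves the first claim. The other two follow by looking at the
degrees occurring in $\Hom_A(M,M')\otimes\Lambda$.

(ii) A split object is isomorphic to one with $d=0$. Then
$\bigoplus_{i\le0}M^i$ is a subobject, which gives the truncation triangle.
Conversely, if the pair is a $t$-structure, the long exact sequences for
$H^*(\cdot,d)$ identify $H^i(M,d)$ with the module underlying the $i$-th
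cohomology object of $M$. It is projective by (i).
\end{proof}

\subsection{Fourier--Mukai transform}

Consider graded smooth vector bundles $F$ of finite rank on $X$, with an
operator $\bF$ of degree one on $\Omega^{0,*}(X,F)$ that satisfies the Leibniz
rule for $\dbar$ and the equation $\bF^2=-2\pi i\Th^{0,2}$. Their homotopy
category $\DD$ is the {\it twisted derived category} of $X$. It depends only on
the leaf. For $\Th^{0,2}=0$ it is the usual category $D^b_{coh}(X)$
(see \cite{B1}).

The Chern character $\ch(F)=(r,c,s)$ of the underlying graded bundle is
integral, as $X$ is a torus. Taking the supertrace of the equation for $\bF^2$
gives $\ch(F)\in\NN$. The complexes of morphisms are elliptic complexes on $X$.
So the groups $\Ext^i(F,G)$ are finite-dimensional, and Serre duality and the
index theorem give
\begin{equation}\label{serreeq}
\Ext^i(F,G)\simeq\Ext^{2-i}(G,F)^*,\qquad \chi(F,F)=2rs-\int_Xc\wedge c.
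\end{equation}

For $F\in\DD$ let $\Phi_\Th(F)$ be the space of Schwartz $(0,*)$-forms on $V$
with values in the pull-back of $F$, with the structures
$$(\xi U_\ga)(x)=e^{\pi i\Th(x,\ga)}\xi(x-\ga),\quad
d=\bF+\pi i\Th(x,dx)^{0,1},\quad \nabla_j=x_j,\quad h=0.$$
For $M\in\DD_\Th$ let $\Psi_\Th(M)$ be the Fr\'echet bundle on $X$ whose
sections are the smooth maps $\xi:V\to (M\otimes\Lambda)[2]$ with
$\xi(x+\ga)=e^{\pi i\Th(\ga,x)}\xi(x)U_\ga$, equipped with
$$\bF=\dbar-\pi i\Th(x,dx)^{0,1}+\bE-x_1e_1-x_2e_2.$$
These two objects have infinite rank but are elliptic. We use the following
theorem of Block, written in our normalization.

\begin{thm}[\cite{B2}, see also \cite{BD}]\label{blockthm}
The objects $\Phi_\Th(F)$ and $\Psi_\Th(M)$ are homotopy equivalent, by
continuous maps, to objects of $\DD_\Th$ and $\DD$ respectively. The resulting
functors are mutually inverse exact equivalences.
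\end{thm}

From now on we regard $\DD_\Th^{\le b}$ and $\DD_\Th^{\ge a}$, for all $\Th$
in one leaf, as subcategories of the single category $\DD$. We write
$\rk_\Th(F)$ for $\rk_\Th(\ch F)$. If $M\in\DD_\Th$ represents $\Phi_\Th(F)$,
the Mishchenko--Fomenko index theorem \cite{MF} gives
\begin{equation}\label{indexeq}
\sum_i(-1)^i\rk M^i=\rk_\Th(F).
\end{equation}

\begin{prop}\label{ampprop}
Assume that $\Th-\Th'$ is a nondegenerate $(1,1)$-form with $p$ positive and
$q=2-p$ negative eigenvalues. Then
$$\DD_\Th^{\le b}\sub\DD_{\Th'}^{\le b+q},\qquad
\DD_\Th^{\ge a}\sub\DD_{\Th'}^{\ge a-p}.$$
In particular, for $\Th'<\Th$ one has $\DD_\Th^{\le0}\sub\DD_{\Th'}^{\le0}$ and
$\DD_{\Th'}^{\ge0}\sub\DD_{\Th}^{\ge0}$.
\end{prop}

\begin{proof}
Let $M\in\DD_\Th$ be concentrated in degrees $[a,b]$ and put $\eta=\Th'-\Th$.
The formula for $\Phi_{\Th'}$ applies to Fr\'echet bundles and preserves homotopy
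equivalences, so we may apply it directly to $\Psi_\Th(M)$. The operators
$U_\ga$ have polynomial growth in the seminorms of $M$. Hence the result is the
space of Schwartz $(0,*)$-forms on $V$ with values in $(M\otimes\Lambda)[2]$.
The generator of $A_{\Th'}$ indexed by $\ga$ acts by
$\xi(x)\mapsto e^{\pi i\eta(x,\ga)}\xi(x-\ga)U_\ga$, and the differential is
$$\dbar_\eta+(\bE-x_1e_1-x_2e_2),\qquad
\dbar_\eta=\dbar+\pi i\eta(x,dx)^{0,1}.$$

The operator $\dbar_\eta$ is the Dolbeault operator of a Hermitian line bundle
on $V$ with Chern form $\Th-\Th'$. Its Laplacian is a sum of harmonic
oscillators. Zero is isolated in the spectrum, the kernel lies in degree $q$,
and the harmonic projection and the Green operator act continuously on Schwartz
forms. They commute with the unitary operators
$\xi(x)\mapsto e^{\pi i\eta(x,\ga)}\xi(x-\ga)$. Tensoring with $M\otimes\Lambda$
we get an $A_{\Th'}$-linear contraction of the $\dbar_\eta$-complex onto the
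harmonic $(0,q)$-forms with values in $(M\otimes\Lambda)[2]$. This module lives in
degrees $[a+q-2,b+q]$.

The second term of the differential is $A_{\Th'}$-linear and raises the total
degree in $M\otimes\Lambda$, which the contraction preserves. So the perturbation
lemma applies, with a finite series. It shows that $\Phi_{\Th'}\Psi_\Th(M)$ is
homotopy equivalent to a complex of $A_{\Th'}$-modules in degrees $[a-p,b+q]$.
\end{proof}

\section{Tori of bounded type}\label{bdd-sec}

\subsection{Norms}

Let $V^\vee$ be the real dual of $V$ and $\Ga^\vee\sub V^\vee$ the dual
lattice. Consider the unimodular lattice
$$L_\Th=\{(\ga,\Th(\ga,\cdot)-m):\ \ga\in\Ga,\ m\in\Ga^\vee\}\sub V\oplus V^\vee$$
and the maps $g_R(v,y)=(v/R,Ry)$. A lattice is {\it $\eps$-thick} if it has
no nonzero vectors shorter than $\eps$. We say that $\Th$ has {\it bounded type}
if for some $\eps>0$ all the lattices $g_RL_\Th$, $R\ge1$, are $\eps$-thick.
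This is Dani's form of the condition that the matrix of $\Th$ is badly
approximable.

We use the operator norm $\|x\|$, the norms $\|x\|_p=\tr(|x|^p)^{1/p}$, and
the Sobolev space $W_1$ with the norm
$$\|x\|_{W_1}^2=\|x\|_2^2+\|\de_1x\|_2^2+\|\de_2x\|_2^2
=\sum(1+|\ga|^2)|x_\ga|^2.$$
The same notation is used for matrices. Constants may depend on their size.

\begin{prop}\label{bernprop}
Let $\Th$ have bounded type. If the coefficients of $x\in\Mat_n(A)$ are
supported in the ball $|\ga|\le R$, where $R\ge1$, then
$$\|x\|\le CR^{2/p}\|x\|_p\quad\text{for }p=4/3,\,2,\,4,$$
$$\|x\|_4\le CR^{1/2}\|x\|_2,\qquad \|x\|_4\le CR\|x\|_{4/3}.$$
\end{prop}

For a commutative four-torus all the exponents of $R$ would be twice as large.

\begin{proof}
We start with $\|x\|\le CR\|x\|_2$, for which we may take $n=1$. The norm of $x$
is at most $2\sup|\varphi(x)|$ over the states $\varphi$ of $\ov A$. By the
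Cauchy--Schwarz inequality it suffices to show that
$\sum_{|\ga|\le R}|\varphi(U_\ga)|^2\le CR^2$. This sum is at most
$e^\pi(\varphi\otimes\varphi)(Y)\le e^\pi\|Y\|$, where
$$Y=Y^*=\sum_\ga e^{-\pi|\ga|^2/R^2}\,U_\ga\otimes U_{-\ga}.$$
We estimate $Y$ by squaring, as one does for Gauss sums. The coefficient of
$U_\mu\otimes U_{-\mu}$ in $Y^2$ is
$$e^{-\pi|\mu|^2/2R^2}\sum_\ga e^{-2\pi|\ga-\mu/2|^2/R^2}e^{2\pi i\Th(\ga,\mu)}.$$
Applying Poisson summation in $\ga$ and summing absolute values, we get
$$\|Y\|^2\le CR^4\sum_{\ell\in g_RL_\Th}e^{-\pi|\ell|^2/2}.$$
The last sum is bounded uniformly on $\eps$-thick lattices. This proves the
case $p=2$.

The case $p=4$ follows by applying it to $x^*x$, and the case $p=4/3$ follows from
$\|x\|_2^2\le\|x\|^{2/3}\|x\|_{4/3}^{4/3}$. For the last two inequalities use
$\|x\|_4^4\le\|x\|^{4-p}\|x\|_p^p$.
\end{proof}

\subsection{Regularity of holomorphic projections}

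Fix $c_1,c_2\in\Mat_n(A)$. The range of a projection $P$ is preserved by the
operators $\de_j+c_j$ iff
\begin{equation}\label{holeq}
(1-P)\de_jP=-(1-P)c_jP,\qquad j=1,2.
\end{equation}
This equation makes sense for projections of the von Neumann algebra that
belong to $W_1$. These are the weakly holomorphic subbundles of Uhlenbeck and Yau
\cite{UY}. The next result is an analogue of the small energy regularity
theorem for maps from a surface.

\begin{prop}\label{regprop}
Let $\Th$ have bounded type, and let $\KK$ be a set of projections that satisfy
\eqref{holeq} and form a relatively compact subset of $W_1$. Then $\KK$ is a
relatively compact subset of $\Mat_n(\ov A)$ for the operator norm.
\end{prop}

\begin{proof}
All constants below are independent of $P\in\KK$. For $y\in V^\vee$ let
$\alpha_y$ be the automorphism $U_\ga\mapsto e^{2\pi iy(\ga)}U_\ga$. Choose a
smooth real even function $\chi$ on $V$, supported in $1/2\le|v|\le2$, with
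$\sum_{k\in\Z}\chi(2^{-k}v)=1$ for $v\ne0$. Write $P=\sum_{k\ge0}P_k$, where for
$k\ge1$ the coefficients of $P_k$ are those of $P$ multiplied by
$\chi(2^{-k}\ga)$. Each $P_k$ is self-adjoint and supported in
$|\ga|\le2^{k+1}$. Put
$$s_k=2^{k/2}\|P_k\|_4,\qquad (Ts)_k=\sum_{l\ge0}2^{-|k-l|/2}s_l.$$
By Proposition \ref{bernprop} we have $s_k\le C2^k\|P_k\|_2\le C$. We will show
that $s_k$ decays geometrically.

Let $k\ge1$ and $R=2^k$. Let $\phi$ and $\psi_j$ be the Schwartz functions on
$V^\vee$ with Fourier transforms $\chi$ and $\ov{v}_j\chi/|v|^2$. Their
integrals vanish, and
$$P_k=\int\phi(y)\alpha_{y/R}(P)\,dy
=R^{-1}\sum_j\int\psi_j(y)\alpha_{y/R}(\de_jP)\,dy.$$
Set $D_y=\alpha_y(P)-P$ and $u_j=-(1-P)c_jP$. Since $D_y$ is a difference of
projections, $PD_yP=-PD_y^2P$. Also, $1-P=\alpha_y(1-P)+D_y$. Together with
\eqref{holeq} this gives
\begin{equation}\label{blockeq}
\begin{split}
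PP_kP&=-\int\phi(y)PD_{y/R}^2P\,dy,\\
(1-P)P_k&=\frac1R\sum_j\int\psi_j(y)
\big(\alpha_{y/R}(u_j)-u_j+D_{y/R}\,\alpha_{y/R}(\de_jP)\big)dy.
\end{split}
\end{equation}

As $\KK$ is bounded in $W_1$, both $\|D_y\|_2$ and $\|\alpha_y(u_j)-u_j\|_2$ are
at most $C|y|$. Let $\kappa>0$. By compactness we can write $P=P'+P''$, where
$\|P''\|_{W_1}\le\kappa$ and $P'$ is the part of $P$ supported in a ball depending
only on $\kappa$. The first derivatives of $P'$ have operator norm at most
$C_\kappa$. Decomposing the second factor in each of the following products
and using H\"older's inequality, we obtain
$$\|D_y\,\alpha_y(\de_jP)\|_{4/3}+|y|^{-1}\|D_y^2\|_{4/3}
\le C\kappa\|D_y\|_4+C_\kappa|y|.$$
Here and below $C$ does not depend on $\kappa$. Next, the usual Bernstein
inequality $\|\alpha_y(P_l)-P_l\|_4\le C\min(1,2^l|y|)\|P_l\|_4$ implies
$$\|D_{y/R}\|_4\le C(1+|y|)R^{-1/2}(Ts)_k.$$
Since $P_k$ is self-adjoint, \eqref{blockeq} now yields
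$$\|P_k\|_{4/3}\le\|PP_kP\|_{4/3}+2\|(1-P)P_k\|_{4/3}
\le C\kappa R^{-3/2}(Ts)_k+C_\kappa R^{-2}.$$
By Proposition \ref{bernprop} we have $s_k\le CR^{3/2}\|P_k\|_{4/3}$. Hence
$$s_k\le C\kappa(Ts)_k+C_\kappa2^{-k/2},$$
and after increasing $C_\kappa$ this also holds for $k=0$.

The positive operator $T$ is bounded for each of the norms $\sup|s_k|$ and
$\sup2^{k/4}|s_k|$. Choose $\kappa$ so that $C\kappa T$ has norm $\le1/2$ for
both. Iterating the last inequality and using the boundedness of $(s_k)$, we get
$s_k\le C'2^{-k/4}$. Therefore $\|P_k\|\le Cs_k\le C''2^{-k/4}$. So the series
$\sum P_k$ converges in operator norm, uniformly on $\KK$, and each of its terms
ranges over a bounded subset of a finite-dimensional space.
\end{proof}

\subsection{Closed range}

Let us call $\Th$ {\it good} if it is generic and has bounded type.

\begin{thm}\label{goodthm}
Let $\Th$ be good, and let $f,a_j,b_j\in\Mat_n(A)$ satisfy \eqref{maineq}. Then
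the spectrum of $f^*f$ misses some interval $(0,\eps)$, and $f(A^n)$ is a
direct summand of $A^n$.
\end{thm}

\begin{proof}
We use MacPherson's graph construction. For $t\ge0$ let
$$P(t)=\begin{pmatrix}g&tgf^*\\ tfg&t^2fgf^*\end{pmatrix},\qquad
g=(1+t^2f^*f)^{-1},$$
be the projection onto the graph of $tf$. It satisfies \eqref{holeq} with
$c_j=a_j\oplus b_j$. Being homotopic to the constant projection $P(0)$, it has
$\tr=n$ and $\deg=o=0$. By the spectral theorem, as $t\to\infty$ it converges in
$L^2$ to the projection $P(\infty)$ onto the direct sum of the kernel of $f$ and
the closure of its range in $L^2$.

For a projection $P\in W_1$ put $u_j=(1-P)\de_jP$ and $v_j=P\de_jP$. If $P$ is
smooth, then
\begin{equation}\label{degeq}
\deg(P)=\sum_j(\|u_j\|_2^2-\|v_j\|_2^2),\qquad o(P)=\tr(v_1u_2-v_2u_1).
\end{equation}
The first formula is the familiar relation between energy and degree
(cf.\ \cite{DKL}). By \eqref{holeq} the $u_j(t)$ converge in $L^2$, so the
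$v_j(t)$ are bounded in $L^2$. Thus $P(t)\to P(\infty)$ weakly in $W_1$. It follows
that $P(\infty)$ satisfies \eqref{holeq}, that $u_j(t)\to u_j(\infty)$ strongly,
and that $v_j(t)\to v_j(\infty)$ weakly.

Proposition \ref{regprop}, applied to $\KK=\{P(\infty)\}$, shows that
$P(\infty)$ lies in the Banach algebra $\Mat_{2n}(\ov A)\cap W_1$. By mollifying
and applying holomorphic functional calculus, we can approximate it in this
algebra by smooth projections. So \eqref{degeq} computes the Chern numbers of
its class in $K_0$. We have $\tr P(\infty)=n$, and passing to the limit in
the second formula we get $o(P(\infty))=0$. By \eqref{geneq} the classes of
$P(\infty)$ and $P(0)$ coincide. Hence $\deg P(\infty)=0$, which means that
$$\sum_j\|v_j(\infty)\|_2^2=\sum_j\|u_j(\infty)\|_2^2
=\lim_{t\to\infty}\sum_j\|v_j(t)\|_2^2.$$
Thus $P(t)\to P(\infty)$ strongly in $W_1$.

Now apply Proposition \ref{regprop} to $\KK=\{P(1),P(2),\ldots\}$. We find that
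$(1+m^2f^*f)^{-1}$ converges in operator norm to the kernel projection of $f$ as
$m\to\infty$. This gives the gap in the spectrum. By holomorphic functional
calculus there is $f'\in\Mat_n(A)$ with $ff'f=f$, so $f(A^n)$ is the image
of the idempotent $ff'$.
\end{proof}

\begin{cor}\label{goodcor}
Theorem \ref{mainthm} holds for good $\Th$.
\end{cor}

\begin{proof}
Let $M$ be a holomorphic complex. Add to $M^i$ and $M^{i+1}$ projective modules,
with arbitrary connections, to make them free of the same rank, and extend $d$ by
zero. The resulting matrix satisfies \eqref{maineq}. Theorem \ref{goodthm} does
not require integrability, so $M$ is split. Now use Lemma \ref{formlem}.
\end{proof}

\subsection{Density of good forms}

\begin{prop}\label{denseprop}
Good forms are dense in every leaf.
\end{prop}

Identify $V^\vee$ with $V$ by means of the imaginary part of the Hermitian
product. Then real $(1,1)$-forms $\eta$ become Hermitian operators. If
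$u_\eta(v,y)=(v,y+\eta v)$, then
$$L_{\Th+\eta}=u_\eta L_\Th,\qquad g_Ru_\eta=u_{R^2\eta}g_R.$$

We need the following case of the nondivergence theorem of Kleinbock and Margulis
\cite[Theorem 5.2]{KM}, whose goodness hypothesis holds for polynomial maps of
bounded degree. There is an absolute constant $\eps>0$ with this property. Let
$L$ be a unimodular lattice in $V\oplus V$, let $B\sub H^{1,1}(X,\R)$ be a ball,
and let $R\ge 1$. Suppose that
\begin{equation}\label{KMeq}
\sup_{\eta\in B}\cov(g_Ru_\eta\Delta)\ge1
\end{equation}
for every nonzero subgroup $\Delta\sub L$, the covolume being taken in the real
span. Then $g_Ru_\eta L$ is $\eps$-thick for $\eta$ in a subset of $B$ of
relative measure at least $3/4$.

\begin{lem}\label{explem}
For every ball $B$ there is $c_B>0$ such that
$$\sup_{\eta\in B}\cov(g_Ru_\eta\Delta)\ge c_BR\cov(\Delta)$$
for all $R\ge1$ and all discrete subgroups $\Delta\sub V\oplus V$ of rank $k$,
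$0<k<8$.
\end{lem}

\begin{proof}
Let $S$ be the span of $\Delta$, and let $\rho$ be the maximal rank of the real
linear maps $T_\eta:S\to V$, $(v,y)\mapsto y+\eta v$. It is attained at some
$\eta_0\in B$. We claim that $\rho>k/2$.

Otherwise $\ker T_{\eta_0}$ has dimension at least $k/2$. It projects
isomorphically onto a subspace $N$ of the first factor $V$. Maximality of the rank
implies that $\eta N$ lies in the image of $T_{\eta_0}$ for all Hermitian $\eta$.
For $v\ne0$ the vectors $\eta v$ fill the real hyperplane
$\{y:\langle y,v\rangle\in\R\}$. Hence $\rho\ge3$, so $k\ge6$ and $\dim N\ge3$.
But $\R$-independent vectors $v$ give different hyperplanes. Thus $\rho=4>k/2$,
a contradiction.

By the claim, the $k$-vector of $u_{\eta_0}S$ has a nonzero component in the sum
of the mutually orthogonal spaces $\bigwedge^{k-i}V\otimes\bigwedge^iV$, $i>k/2$.
On these $g_R$ acts by $R^{2i-k}\ge R$. The lemma follows by compactness of the
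Grassmannians.
\end{proof}

\begin{proof}[Proof of Proposition \ref{denseprop}]
Let $B_1$ be the unit ball. By Minkowski's theorem, covolumes of subgroups of
$\eps$-thick lattices are bounded below. So by Lemma \ref{explem} we can fix
$Q\ge2$ such that \eqref{KMeq} holds with $B=B_1$ and $R=Q$ for every
$\eps$-thick unimodular lattice. We also take $Q$ so large that, for every nonzero
polynomial $p$ of degree $\le2$, the closed $2Q^{-2}$-neighborhood of $\{p=0\}$
occupies less than a quarter of $B_1$. This is possible because on that part of
$B_1$ one has $|p|\le CQ^{-2}\sup_{B_1}|p|$.

Enumerate the nonzero elements of $\NN$ as $w_0,w_1,\ldots$. Take any ball in the
leaf. For all large $R_0$, Lemma \ref{explem} and nondivergence give $\Th_0$ in
this ball such that $L_0=g_{R_0}L_{\Th_0}$ is $\eps$-thick. Put $R_j=R_0Q^j$.
Suppose that $\Th_j$ has been chosen and $L_j=g_{R_j}L_{\Th_j}$ is $\eps$-thick.
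Pick $\eta_j\in B_1$ such that $g_Qu_{\eta_j}L_j$ is $\eps$-thick and $\eta_j$ is
at distance more than $2Q^{-2}$ from the zeros of the polynomial
$$\eta\mapsto\rk_{\Th_j+R_j^{-2}\eta}(w_j).$$
Set $\Th_{j+1}=\Th_j+R_j^{-2}\eta_j$, so that $L_{j+1}=g_Qu_{\eta_j}L_j$.

The limit $\Th_\infty$ equals $\Th_j+R_j^{-2}\eta_j'$ with
$|\eta'_j-\eta_j|\le2Q^{-2}$. Hence $\rk_{\Th_\infty}(w_j)\ne0$ for all $j$. The
lattices $g_{R_j}L_{\Th_\infty}=u_{\eta'_j}L_j$ are uniformly thick, so
$\Th_\infty$ is good. Its distance from $\Th_0$ is at most $2R_0^{-2}$, which can
be made arbitrarily small.
\end{proof}

\section{Limits of $t$-structures}\label{lim-sec}

\subsection{Stabilization of truncations}

For $F\in\DD$ put $e(F)=\dim\Ext^1(F,F)$. Part (i) of the next lemma is due to
Mukai \cite{M} (see \cite{HMS} for complexes).

\begin{lem}\label{mukailem}
(i) If $F'\to F\to F''$ is an exact triangle and $\Hom(F',F'')=0$, then
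$e(F')+e(F'')\le e(F)$.

\noindent
(ii) If $F\ne0$, then $e(F)\ge2$.
\end{lem}

\begin{proof}
(i) Represent $F$ as a cone, so that $F'$ is a subobject with quotient $F''$.
Let $K$ be the subcomplex of the endomorphism complex of $F$ consisting of the
maps that preserve $F'$. Since $\Hom(F',F'')=0$, the space $H^1(K)$ injects into
$\Ext^1(F,F)$. Since $\Ext^2(F'',F')=0$ by \eqref{serreeq}, it surjects onto
$\Ext^1(F',F')\oplus\Ext^1(F'',F'')$.

(ii) Choose a good form in the leaf. By Corollary \ref{goodcor} and (i), we may
assume that $F$ is a nonzero holomorphic bundle for this form. The trace on its
endomorphism algebra vanishes on all $[\nabla_j,\phi]$ and is positive on the
identity. So $e_1$ and $e_2$ give linearly independent classes in $\Ext^1(F,F)$.
\end{proof}

Now let $\Th$ be arbitrary. By Proposition \ref{denseprop} there are good forms
$$\Th_1^-<\Th_2^-<\cdots<\Th<\cdots<\Th_2^+<\Th_1^+$$
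converging to $\Th$ from both sides. For each sign, let $\DD_\pm^{\le i}$ consist
of the objects that lie in $\DD^{\le i}_{\Th_j^\pm}$ for all large $j$, and define
$\DD_\pm^{\ge i}$ similarly. Proposition \ref{ampprop} gives
\begin{equation}\label{sandeq}
\DD_+^{\le0}\sub\DD_\Th^{\le0}\sub\DD_-^{\le0},\qquad
\DD_-^{\ge0}\sub\DD_\Th^{\ge0}\sub\DD_+^{\ge0}.
\end{equation}

\begin{prop}\label{limprop}
(i) Both pairs $(\DD_\pm^{\le0},\DD_\pm^{\ge0})$ are bounded $t$-structures.

\noindent
(ii) If $\Th$ is not resonant, then $\rk_\Th(F)>0$ for every nonzero object $F$ of
either of their hearts $\CC_\pm$.
\end{prop}

\begin{proof}
(i) The vanishing of morphisms is clear, and boundedness follows from
Proposition \ref{ampprop}. It remains to construct truncations.
For a good form $\Th'$ let $F_{\Th'}$ be the truncation $\tau_{\le0}F$ in its
$t$-structure. If $\Th''<\Th'$ are good, then
$\DD_{\Th'}^{\le0}\sub\DD_{\Th''}^{\le0}$, so $F_{\Th'}$ is also the
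$\Th'$-truncation of $F_{\Th''}$. Let $G$ be the cone of
$F_{\Th'}\to F_{\Th''}$. By Lemma \ref{mukailem}(i),
$$e(F_{\Th'})+e(G)\le e(F_{\Th''})\le e(F).$$
Thus for each sign the integers $e(F_{\Th_j^\pm})$ form a bounded monotone
sequence. Once it becomes constant, the cones $G$ vanish by Lemma
\ref{mukailem}(ii). So the truncation triangle of $F$ is the same for all large
$j$, as required.

(ii) By \eqref{indexeq} we have $\rk_{\Th_j^\pm}(F)>0$ for large $j$. Hence
$\ch(F)\ne0$ and $\rk_\Th(F)\ge0$. Suppose that the heart contains nonzero objects
with $\rk_\Th=0$. Choose such an object $F$ with the smallest $\dim\End(F)$.

If $\End(F)\ne\C$, there is a nonzero noninvertible endomorphism
$F\twoheadrightarrow G\hookrightarrow F$. Then $\rk_\Th(G)=0$, since $\rk_\Th$ is
additive and nonnegative on the heart. Composition with these two arrows embeds
$\End(G)$ into $\End(F)$ as a subspace not containing the identity. This
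contradicts the choice of $F$, so $\End(F)=\C$.

As $F$ lies in a heart, it has no negative self-extensions. Serre duality and
Lemma \ref{mukailem}(ii) give $\chi(F,F)=2-e(F)\le0$. By \eqref{serreeq} the class
$\ch(F)$ satisfies \eqref{reseq}, so $\Th$ is resonant.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{proof-sec}

It is enough to show that $\DD_-^{\le i}\sub\DD_+^{\le i}$. Indeed, then the two
$t$-structures coincide. By \eqref{sandeq} they are equal to
$(\DD_\Th^{\le0},\DD_\Th^{\ge0})$, and Lemma \ref{formlem} applies.

Let $0\ne F\in\DD_-^{\le i}$. We prove that $F\in\DD_+^{\le i}$ by induction on
$e(F)$, for all $i$ at once. By Lemma \ref{mukailem}, if both outer terms of a
truncation triangle of $F$ are nonzero, then each has a smaller value of $e$.

Suppose that $F$ has at least two nonzero cohomology objects in $\CC_-$. Then it
is an extension of two nonzero truncations lying in $\DD_-^{\le i}$, and the
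induction hypothesis applies to both.

Suppose next that $F$ has at least two nonzero cohomology objects in $\CC_+$, the
top one in degree $a$. Consider the triangle $F'\to F\to F''$ with
$F'\in\DD_+^{\le a-1}\sub\DD_-^{\le a-1}$ and $0\ne F''\in\CC_+[-a]$. If $a>i$, then
$F''\in\DD_-^{\le a-1}$. By induction $F''\in\DD_+^{\le a-1}$, which is absurd.
So $a\le i$.

In the remaining case $F\in\CC_+[-a]\cap\CC_-[-b]$, where $b\le i$, and $b\le a$ by
\eqref{sandeq}. By Proposition \ref{limprop}(ii), both $(-1)^a\rk_\Th(F)$ and
$(-1)^b\rk_\Th(F)$ are positive. So either $a=b$, and we are done, or $a\ge b+2$.
In the latter case fix a $(1,1)$-form $\eta$ of signature $(1,1)$ and put
$\Th'=\Th+t\eta$, $t>0$. For large $j$ both forms $\Th_j^\pm-\Th'$ have signature
$(1,1)$. Proposition \ref{ampprop} gives
$$F\in\DD_{\Th'}^{\ge a-1}\cap\DD_{\Th'}^{\le b+1}\sub
\DD_{\Th'}^{\ge b+1}\cap\DD_{\Th'}^{\le b+1}.$$
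By Lemma \ref{formlem}(i) and \eqref{indexeq} we get
$(-1)^{b+1}\rk_{\Th'}(F)\ge0$. Letting $t\to0$ contradicts $(-1)^b\rk_\Th(F)>0$.
\qed

\subsection{Consequences and an example}

In the three corollaries below $\Th$ is not resonant. The first one concerns the
two-dimensional version of the equation of \cite{P2}.

\begin{cor}
An injective morphism between holomorphic bundles of equal rank is an
isomorphism. In particular, let $a_1,a_2\in A_\Th$ satisfy
$\de_1(a_2)-\de_2(a_1)+[a_1,a_2]=0$. Then every solution $x\in A_\Th$ of the system
$\de_j(x)=xa_j$ is either invertible or a zero divisor.
\end{cor}

\begin{proof}
The cokernel is a projective module of rank zero, hence it vanishes. For the
second assertion, view $x$ as a morphism $(A,\de_j+a_j)\to(A,\de_j)$.
\end{proof}

\begin{cor}\label{opencor}
Let $F\in\DD$ have cohomology objects $H^i\in\CC_\Th$. For all $\Th'$ in some
neighborhood of $\Th$ in its leaf, resonant or not, the $H^i$ belong to
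$\CC_{\Th'}$. For such $\Th'$ the module $H^i(\Phi_{\Th'}(F),d)$ is projective, and
its rank is given by the polynomial $\rk_{\Th'}(H^i)$.
\end{cor}

\begin{proof}
We have seen that $\CC_\Th=\CC_+=\CC_-$. So for some $j$ all the $H^i$ are bundles
for both forms $\Th_j^\pm$. By Proposition \ref{ampprop} they are bundles whenever
$\Th_j^-<\Th'<\Th_j^+$. The second assertion follows from the truncation
triangles and \eqref{indexeq}.
\end{proof}

\begin{rem}
For rational $(1,1)$-classes on an abelian surface these ranks are the
cohomological rank functions of Jiang and Pareschi \cite{JP}. Their piecewise
polynomial behavior along a polarization is the subject of \cite{LR,CR}.
Corollary \ref{opencor} also covers transcendental classes and nonalgebraic tori.
\end{rem}

\begin{cor}\label{algcor}
Let $X$ be an abelian surface and $\Th=-\omega$, where $\omega\in\NS(X)_\R$. Then
$\CC_\Th$ is equivalent to the full subcategory of objects $F\in D^b_{coh}(X)$
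with the following property: $H^i(X,F\otimes S)=0$ for $i\ne0$ whenever $S$ is a
projectively flat Hermitian holomorphic bundle with $c_1(S)/\rk S$ sufficiently
close to $\omega$.
\end{cor}

\begin{proof}
For $y\in\NS(X)_\Q$ the algebra $A_{-y}$ is the algebra of smooth sections of a
bundle of matrix algebras on a torus. Its finite-dimensional unitary
representations $\rho$ give the factors of automorphy of all the projectively flat
Hermitian bundles $S_\rho$ of slope $y$. Periodization identifies
$\Phi_{-y}(F)\widehat\otimes_{A_{-y}}\rho$ with the Dolbeault complex of
$F\otimes S_\rho$. Split injectivity and surjectivity of maps between finitely
generated projective $A_{-y}$-modules can be tested on fibers. Hence the vanishing
for all $S$ of slope $y$ means exactly that $F\in\CC_{-y}$.

Now one implication is Corollary \ref{opencor}. The other follows from
Proposition \ref{ampprop}, applied to rational classes $y<\omega<y'$.
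\end{proof}

Finally, the hypothesis of Theorem \ref{mainthm} cannot be replaced by
simplicity of the algebra, which is enough in complex dimension one.

\begin{prop}\label{exprop}
Assume that $\Ga_1=\Ga\cap(\C\times0)$ has rank two and that $\Th$ vanishes on
$\Ga_1$. Then $\CC_\Th$ is not abelian. This happens for some simple algebras
$A_\Th$.
\end{prop}

\begin{proof}
The series supported on $\Ga_1$ form the algebra $B$ of smooth functions on an
elliptic curve, with $\de_1=\dbar$ and $\de_2=0$. Let $\sigma$ be a nonzero section
of a line bundle of degree one on this curve, and let $L$ be the $B$-module of
smooth sections of that bundle. Then $\sigma$ induces a morphism
$f:A\to L\otimes_BA$ between holomorphic bundles of rank one, with
$f^*f=|\sigma|^2\in B$.

This function vanishes at exactly one point. So $f$ is not invertible, but it is
injective on the $L^2$-completion. Its range there is dense, because the ranks are
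equal. Thus $f$ is a monomorphism and an epimorphism of $\CC_\Th$ without being an
isomorphism.

Extend a basis of $\Ga_1$ to a basis of $\Ga$, so that $\theta_{12}=0$. If $1$ and
the five other entries $\theta_{kl}$ are linearly independent over $\Q$, then no
$\ga\ne0$ satisfies $\Th(\ga,\Ga)\sub\Z$. This is the standard criterion for
simplicity.
\end{proof}

\begin{rem}
In this example \eqref{reseq} holds for the class of the elliptic curve
$(\C\times0)/\Ga_1\sub X$. We do not know whether every resonance produces a
holomorphic complex that is not split.
\end{rem}

\end{document}
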